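\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{eucal}

\title[Cofree Coalgebras and the Measuring of Mapping Spaces]{Cofree Coalgebras and the Measuring of Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\ei}{\mathbb{E}_\infty}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}_p}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cinf}{\mathcal{C}}
\newcommand{\Kinf}{\mathcal{K}}
\newcommand{\Uinf}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\coalg}{\mathsf{CoAlg}}
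\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Lax}{\mathsf{Lax}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\op}{^{\mathsf{op}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We prove that the $p$-complete suspension spectrum and the mod $p$ chains, regarded as functors to $\ei$-coalgebras, preserve a limit of Bousfield--Kan $p$-complete spaces if and only if that limit is again complete. As a consequence, for a finite nilpotent complex $Y$ and a finite dimensional complex $X$, the universal measuring coalgebra of their $p$-complete Spanier--Whitehead duals is the suspension spectrum of the space of maps from $X$ to the $p$-completion of $Y$, with no connectivity hypothesis. The proof rests on a computation of Sweedler duals, which also gives the homotopy groups of every cofree $\ei$-coalgebra over a perfect field.
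\end{abstract}

\maketitle

\section{Introduction}

The chains on a space form a coalgebra, and the K\"unneth theorem says that this construction preserves finite products. Other limits are much harder. The spectral sequences for the homology of a pullback, a totalization or a mapping space converge only under hypotheses of connectivity, nilpotence or finiteness, see \cite{dwyer} and \cite{bou87}. We show in Theorem \ref{thm: limits} that the situation is simple if the limit is formed in $\ei$-coalgebras over $\Fp$ or over the $p$-complete sphere $\Sph$. \emph{A cone of spaces becomes a limit cone of coalgebras if and only if its Bousfield--Kan $p$-completion is a limit cone of spaces.} Both the diagram and the spaces are arbitrary.

P\'eroux \cite{peroux} enriched algebras over coalgebras in any presentably symmetric monoidal $\infty$-category, using a higher version $\{A,B\}$ of the universal measuring coalgebra of Sweedler \cite{sweedler}. This object comes from the adjoint functor theorem, so one wants to know what it is. We answer this for cochain algebras in Theorem \ref{thm: mapping}. For instance, if $Y$ is a finite nilpotent complex and $X$ is finite dimensional, then:
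\[
\{\Sph^Y,\Sph^X\}\simeq \Sph[\Map(X,Y^\wedge_p)],
\qquad
\{\Fp^Y,\Fp^X\}\simeq \Fp[\Map(X,Y^\wedge_p)].
\]
This is an enriched form of the theorem of Mandell \cite{mandell}. Unlike the unenriched form, it holds without passing to $\overline{\mathbb{F}}_p$.

To compute limits of coalgebras one has to understand the cofree coalgebra $T^\vee(V)$. It is in general not given by the dual of the formula for free algebras, and the lack of a usable description is a recurring obstacle, see \cite[Section 2]{BB} and \cite[Section 1.2]{PRY}. Over a field, \cite{PRY} and \cite{anel} combine to give a chain model, but to our knowledge its homology has not been computed. We compute it in Theorem \ref{thm: cofree}, for any module $V$ over any perfect field:
\[
\pi_*T^\vee(V)\cong\Cof(\Q(V)).
\]
Here $\Cof$ is the classical cofree graded cocommutative coalgebra. In characteristic $p$, the space $\Q(V)$ is a \emph{product} of twisted homotopy groups of $V$, indexed by admissible Dyer--Lashof words. In characteristic zero it is $\pi_*V$. This formula and the theorem on limits both come from Theorem \ref{thm: sweedler}, which says that the Sweedler dual commutes with homotopy groups for a large class of $\ei$-algebras.

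The closest earlier work is that of Bachmann and Burklund \cite{BB}. They embed nilpotent $p$-complete spaces in $\ei$-coalgebras over a separably closed field of characteristic $p$, by writing the chains on an Eilenberg--MacLane space as a pullback of cofree coalgebras. Their embedding does not preserve infinite products, see Example \ref{ex: products}. Riedel \cite{riedel} lifts chain coalgebras to the sphere, and our Proposition \ref{prop: sphere} removes the connectivity hypotheses from his comparison of mapping spaces over $\Fp$. On the side of algebras, Fresse \cite{fresse} models cochains on mapping spaces by a derived division functor when the homotopy groups of the target are finite $p$-groups. Our deformation argument is an instance of Goerss--Hopkins theory, in the form given by Pstr\k{a}gowski and VanKoughnett \cite{PV}, and it follows the pattern of Lurie's construction of spherical Witt vectors \cite[Section 5.2]{ell2}.

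\section{Limits and Duals of Coalgebras}

We collect here the formal facts that we need. \emph{Algebra} and \emph{coalgebra} always mean unital $\ei$-algebra and counital $\ei$-coalgebra. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. A module is \emph{$n$-connective} if its homotopy vanishes below degree $n$, and a space is $n$-connective if it is nonempty and $(n-1)$-connected.

Let $\Cinf$ be a presentably symmetric monoidal $\infty$-category with unit $\I$ and internal hom $[-,-]$, and put $V^*=[V,\I]$. We recall the following from \cite[2.5, 2.8, 2.11, 3.19]{peroux}. The $\infty$-category $\coalg(\Cinf)$ is presentable. The forgetful functor $U$ is conservative, preserves colimits, and has a right adjoint $T^\vee$. The tensor product of coalgebras, which is their categorical product, has an internal hom $\underline{\coalg}(-,-)$. For algebras $A$ and $B$ there is a coalgebra $\{A,B\}$ with:
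\[
\Map_{\coalg(\Cinf)}(C,\{A,B\})\simeq\Map_{\alg(\Cinf)}(A,[C,B]).
\]
The \emph{Sweedler dual} of $A$ is $A^\circ=\{A,\I\}$. The functor $(-)^\circ$ sends colimits to limits, and if $T$ is the free algebra functor then $T(W)^\circ\simeq T^\vee(W^*)$.

Let $\Lax(\Cinf)$ be the $\infty$-category of lax symmetric monoidal functors from $(\mathsf{Fin}\op,\sqcup)$ to $\Cinf$. Its limits are pointwise \cite[3.2.2.5]{HA}. By \cite[2.2.4.9]{HA}, sending $C$ to the functor $C^{\otimes-}$ identifies $\coalg(\Cinf)$ with the full subcategory of strong monoidal functors.

\begin{lem}\label{lem: limits}
Let $D:J\to\coalg(\Cinf)$ be a small diagram and let $E=\lim UD$. If $E^{\otimes r}\to\lim_j(UD_j)^{\otimes r}$ is an equivalence for all $r\geq0$, then $U$ preserves the limit of $D$. The hypothesis holds if $\Cinf=\Mod_k$ for a field $k$, the category $J$ is $\Delta$ or $\mathbb{N}\op$, the modules $E$ and $UD_j$ are connective, and the limit $E$ is preserved by tensoring with any connective module.
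\end{lem}

\begin{proof}
The hypothesis says that the limit of $D$ in $\Lax(\Cinf)$ is strong monoidal. For the last statement, $J\op$ is sifted, so the limit of the $r$-th tensor powers can be computed one variable at a time.
\end{proof}

The next argument is taken from \cite[Section 2]{riedel}.

\begin{lem}\label{lem: reflexive}
Let $D$ be a coalgebra such that $D^{\otimes r}\to((D^*)^{\otimes r})^*$ is an equivalence for all $r$. Then $D\simeq(D^*)^\circ$. This applies if $D$ is dualizable, or if $\Cinf=\Mod_k$ and $D$ is connective with finite dimensional homotopy groups.
\end{lem}

\begin{proof}
By hypothesis, the lax symmetric monoidal functor $(-)^*:\Cinf\op\to\Cinf$ is an equivalence on the spaces of multimorphisms from $(D,\dots,D)$ to any object. Algebras are sections over $\mathsf{Fin}_*$, and the space of maps between two sections is a limit, over the twisted arrow category, of products of such spaces. Hence $\Map(C,D)\simeq\Map(D^*,C^*)$ for every coalgebra $C$.
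\end{proof}

\begin{rem}\label{rem: retract}
Over a field $k$, every module $V$ is a retract of $V^{**}$, which is a product of shifts of $k$. We shall use this to remove finiteness hypotheses. The same device appears in \cite[Section 4]{nikolaus}, where it is credited to P\"utzst\"uck.
\end{rem}

\section{The Cofree Coalgebra}

Throughout this section $k$ is a field. Our main results here are the computation of Sweedler duals in Theorem \ref{thm: sweedler} and of cofree coalgebras in Theorem \ref{thm: cofree}.

Let $\Gr$ be the ordinary category of $\mathbb{Z}$-graded vector spaces with the Koszul sign rule. It is the homotopy category of $\Mod_k$. A \emph{graded algebra} or \emph{graded coalgebra} is a commutative algebra or cocommutative coalgebra in $\Gr$. Ideals and modules are graded, and dimension means total dimension. An ideal is \emph{cofinite} if it has finite codimension.

Every graded coalgebra and every comodule is the filtered union of its finite dimensional subobjects \cite[Chapter II]{sweedler}. So for a graded algebra $H$, the functor $C\mapsto\Hom(H,C^*)$ on graded coalgebras is represented by:
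\[
H^\circ=\colim_{I\text{ cofinite}}(H/I)^*.
\]
For the same reason the cofree graded coalgebra functor $\Cof$ preserves filtered colimits. If $S(W)$ is the free graded algebra, then $S(W)^\circ=\Cof(W^*)$.

\subsection{The good algebras}
Consider a presentably symmetric monoidal stable $\infty$-category with an accessible $t$-structure, whose connective part contains the unit and is closed under tensor products. For a map of algebras $R\to B$ and a $B$-module $N$, put $\Der_R(B,N)=\map_B(L_{B/R},N)$, where $L_{B/R}$ is the $\ei$-cotangent complex \cite[Section 7.3]{HA}. Let $S^n\otimes B$ be the tensor of the $R$-algebra $B$ with the $n$-sphere. It is an augmented $B$-algebra, and we call its augmentation ideal $J_n$. The first part of the following is a form of the stabilization formula of \cite{BM}.

\begin{lem}\label{lem: continuity}
Let $R\to B$ be a map of connective algebras and let $N$ be a discrete $B$-module.
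\begin{enumerate}
\item For $n>m\geq0$ there is a natural isomorphism:
\[
\pi_{-m}\Der_R(B,N)\cong\pi_{-m-n}\map_B(J_n,N).
\]
\item Let $B\to B_\alpha$ be a cofiltered system of connective $R$-algebras acting compatibly on $N$. Suppose that:
\[
\colim_\alpha\map_R(B_\alpha^{\otimes_Rr},N)\longrightarrow\map_R(B^{\otimes_Rr},N)
\]
is an equivalence for all $r$. Then $\colim_\alpha\Der_R(B_\alpha,N)\simeq\Der_R(B,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Using the simplicial set $\Delta^n/\partial\Delta^n$, we write $S^n\otimes B$ as the realization of a simplicial $B$-module whose terms have the form $B\otimes_RB^{\otimes_Rr}$, with $r=0$ in degrees below $n$. So $J_n$ is $n$-connective.

In augmented $B$-algebras, $S^n\otimes B$ is the $n$-fold suspension of $B\otimes_RB$. Hence $\Omega^{\infty-m}\Der_R(B,N)$ is the space of maps of nonunital $B$-algebras from $J_n$ to the trivial algebra $Z=\Sigma^{m+n}N$. We claim that for any $n$-connective nonunital algebra $J$, the forgetful map from algebra maps $J\to Z$ to module maps is an equivalence. By the bar resolution we may assume that $J$ is free on an $n$-connective module. Its summands of weight at least two are then $2n$-connective, and $2n>m+n$. This proves the claim and (1).

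The simplicial description also writes $\map_B(S^n\otimes B,N)$ naturally as a totalization of the coconnective spectra $\map_R(B^{\otimes_Rr},N)$. Such totalizations commute with filtered colimits. Since the spectra of derivations are coconnective, (2) follows from (1).
\end{proof}

We regard graded algebras as discrete algebras in the derived $\infty$-category $\mathcal{D}(\Gr)$. The next definition imitates Serre's notion of a good group.

\begin{defi}
A graded algebra $H$ is \emph{good} if, for every finite dimensional $H$-module $N$, the map:
\[
\colim_I\Der_k(H/I,N)\longrightarrow\Der_k(H,N)
\]
is an equivalence, where $I$ runs over the cofinite ideals that annihilate $N$.
\end{defi}

\begin{prop}\label{prop: good}
The following graded algebras are good:
\begin{enumerate}
\item Noetherian algebras;
\item algebras of locally constant functions on a profinite set;
\item tensor products of two good algebras;
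\item free algebras $S(W)$, for any graded vector space $W$, if $k$ is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Powers of cofinite ideals are cofinite. By the Artin--Rees lemma, torsion modules have no higher local cohomology, so $\colim_I\mathsf{RHom}_H(H/I,N)\simeq N$. The functors $\mathsf{RHom}_H(H/I,-)$ commute with filtered colimits of coconnective complexes. Iterating gives the same formula with $H/I$ replaced by any of its derived tensor powers over $H$. Lemma \ref{lem: continuity}(2), with $R=B=H$, gives $\colim_I\Der_H(H/I,N)=0$. This is the fiber of the map in question.

(2) The algebra and its quotients are filtered colimits of finite products of copies of $k$, so all the cotangent complexes vanish.

(3) The quotients $H/I\otimes H'/I'$ are cofinal, and $\Der_k(-,N)$ takes tensor products to sums.

(4) Write $W=W_0\oplus W_1$, where $W_0$ is finite dimensional and $W_1$ acts by zero on $N$. Every cofinite ideal contains a subspace $W'\subseteq W_1$ of finite codimension, and $S(W/W')$ is good by (1). After splitting off the summand $\Der_k(S(W_0),N)$, it remains to show for each $m\geq0$ that:
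\[
\colim_{W'}\Phi(W_1/W')\cong\Phi(W_1),\qquad\text{where }\Phi(V)=\pi_{-m}\Der_k(S(V),N)
\]
and $V$ acts by zero on $N$. The contravariant functor $\Phi$ takes direct sums to products. Hence $\Phi\cong\Hom_\Gr(-,E)$, where $E_d=\Phi(k(d))$, the space $k(d)$ is a line in degree $d$, and \emph{scalars act on $E_d$ through the functoriality of $\Phi$}. It suffices to prove that $E$ is finite dimensional.

Fix $n>m$. Lemma \ref{lem: continuity}(1) gives $E_d=\Hom_\Gr(\pi_{m+n}B^n,N)$, where $B^0=S(k(d))$ and $B^{i+1}=k\otimes_{B^i}k$ in $\mathcal{D}(\Gr)$. Each $\pi_jB^1$ has dimension at most one, and $\pi_0B^1=k$. By the bar construction, each $\pi_jB^n$ is then finite dimensional. The space $\pi_{m+n}B^n$ is graded by the word length $\ell\geq1$ in the generator, and its part of length $\ell$ lies in internal degree $\ell d$. Since $N$ is finite dimensional, $E_d=0$ for all but finitely many $d$.

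A scalar $\lambda$ acts by functoriality on the part of length $\ell$ as multiplication by $\lambda^\ell$. If that part of $E_d$ is nonzero, then $\lambda\mapsto\lambda^\ell$ is additive, because $\Phi$ is. It is then an automorphism of $k$. This is clear if $k$ is finite. If $k$ is infinite, then $\ell$ is $1$ or a power of the characteristic, and $k$ is perfect. So $E_d$ is finite dimensional for the action by functoriality as well.
\end{proof}

\subsection{The Sweedler dual}
We shall construct $A^\circ$ by deforming $(\pi_*A)^\circ$. For this we need an $\infty$-category in which both algebras and coalgebras over $k$ become algebras with a Postnikov tower.

Let $\Uinf$ be the $\infty$-category of functors that preserve finite products from $\Mod_k$ to the spectra of a larger universe, with the pointwise $t$-structure. It is the stabilization of $\mathcal{P}_\Sigma(\Mod_k\op)$, and it is presentable in the larger universe. Day convolution \cite[4.8.1.10]{HA} makes the Yoneda embedding symmetric monoidal:
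\[
y:\Mod_k\op\longrightarrow\Uinf,\qquad y(V)=\tau_{\geq0}\map(V,-).
\]
We have $\map(yV,F)\simeq F(V)$, so the objects $yV$ are compact and projective. A coalgebra structure on $V$ is the same as an algebra structure on $yV$. Put $\I=y(k)$ and $\I_n=\tau_{\leq n}\I$, and write $\otimes^\heartsuit$ for the tensor product of the heart. We record three properties.

\smallskip
(a) The canonical map $\Sigma^iy(\Sigma^iV)\to yV$ is the $i$-connective cover, and it is obtained from the case $V=k$ by tensoring with $yV$. Therefore, if $F$ is a filtered colimit of objects $yV$, then $\I_n\otimes F\simeq\tau_{\leq n}F$ and the action maps:
\begin{equation}\label{eq: action}
\pi_i\I\otimes^\heartsuit\pi_0F\longrightarrow\pi_iF
\end{equation}
are isomorphisms.

\smallskip
(b) The spectrum of $\I_0$-module maps from $\I_0\otimes yV$ to $\I_0\otimes yV'=\pi_0yV'$ is the discrete group $\Hom_\Gr(\pi_*V',\pi_*V)$. So $\I_0\otimes y$ factors through a fully faithful symmetric monoidal functor $\bar y:\Gr\op\to\Mod_{\I_0}(\Uinf)$, with $\bar y(E)(V)=\Hom_\Gr(E,\pi_*V)$. It sends small filtered colimits to limits, since there are no higher extensions in $\Gr$.

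\smallskip
(c) The functor $P\mapsto y(P^*)$ on perfect modules extends by filtered colimits to a symmetric monoidal functor $j:\Mod_k\to\mathsf{Ind}(\Mod_k\op)\subseteq\Uinf$. Its right adjoint on $\mathsf{Ind}(\Mod_k\op)$ sends $yV$ to $V^*$. This respects the lax monoidal structures: viewed as presheaves on perfect modules, both functors are given by the lax monoidal pairing $(P,V)\mapsto\Map(P\otimes V,k)$. Hence, for an algebra $A$ and a coalgebra $C$:
\begin{equation}\label{eq: pairing}
\Map_{\alg(\Uinf)}(jA,yC)\simeq\Map_{\alg(\Mod_k)}(A,C^*).
\end{equation}
In the same way, $E\mapsto\bar y(E^*)$ on finite dimensional spaces extends by colimits to a symmetric monoidal functor $\bar\jmath:\mathcal{D}(\Gr)\to\Mod_{\I_0}(\Uinf)$, and $\pi_0jA=\bar\jmath(\pi_*A)$. By (b) and compactness, $\bar\jmath$ is fully faithful, so it preserves spectra of derivations. For a graded algebra $H$ and a graded coalgebra $E$, algebra maps $\bar\jmath H\to\bar yE$ correspond to algebra maps $H\to E^*$.

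\begin{lem}\label{lem: vanishing}
Let $H$ be a good graded algebra, and consider the canonical map from $\cA_0=\bar\jmath H$ to $\cB_0=\bar y(H^\circ)$. If $M$ is a $\cB_0$-module whose underlying object is in the image of $\bar y$, then $\Der_{\cA_0}(\cB_0,M)=0$.
\end{lem}

\begin{proof}
By (b), we have $M=\bar y(E)$ for an $H^\circ$-comodule $E$, and $M$ is the limit of the modules $\bar y(E')$ over the finite dimensional subcomodules $E'\subseteq E$. So we may assume that $E$ is finite dimensional. Then $M=\bar\jmath N$ for the $H$-module $N=E^*$. As $I$ runs over the cofinite ideals annihilating $N$, the maps $\cA_0\to\cB_0\to\bar y((H/I)^*)=\bar\jmath(H/I)$ induce:
\[
\colim_I\Der_k(H/I,N)\longrightarrow\Der_{\I_0}(\cB_0,M)\longrightarrow\Der_k(H,N).
\]
The composite is an equivalence because $H$ is good. The first map is an equivalence by Lemma \ref{lem: continuity}(2). Indeed, by (b) the hypothesis of that lemma reads:
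\[
\colim_I\Hom_\Gr\big(E,((H/I)^*)^{\otimes r}\big)\cong\Hom_\Gr\big(E,(H^\circ)^{\otimes r}\big),
\]
which holds as $E$ is finite dimensional. So the second map is an equivalence, and its fiber $\Der_{\cA_0}(\cB_0,M)$ vanishes.
\end{proof}

\begin{thm}\label{thm: sweedler}
Let $A$ be an algebra in $\Mod_k$ such that $\pi_*A$ is good. Then the canonical map of graded coalgebras:
\[
\pi_*(A^\circ)\longrightarrow(\pi_*A)^\circ
\]
is an isomorphism.
\end{thm}

\begin{proof}
Put $H=\pi_*A$, $\cA=jA$ and $\cA_n=\tau_{\leq n}\cA\simeq\I_n\otimes\cA$. Let $\cB_0$ be as in Lemma \ref{lem: vanishing}, and choose a $k$-module $D$ with $\pi_*D=H^\circ$. We construct compatible maps of algebras $\cA_n\to\cB_n$ such that $\cB_n$ is connective and $n$-truncated, $\tau_{\leq n-1}\cB_n\simeq\cB_{n-1}$, and \eqref{eq: action} is an isomorphism for $F=\cB_n$ and $i\leq n$.

Suppose $\cB_n$ is given. By projectivity, $yD\to\cB_0$ lifts to $\cB_n$. The induced map of $\I_n$-modules $\I_n\otimes yD\to\cB_n$ is an isomorphism on $\pi_0$, and so is an equivalence by \eqref{eq: action}. Hence:
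\[
\cA_0\otimes_{\cA_n}\cB_n\simeq\I_0\otimes_{\I_n}\cB_n\simeq\cB_0.
\]
By base change for the cotangent complex, for every $M$ as in Lemma \ref{lem: vanishing} we get:
\begin{equation}\label{eq: vanishing}
\Der_{\cA_n}(\cB_n,M)\simeq\Der_{\cA_0}(\cB_0,M)=0.
\end{equation}
Take $M=\pi_{n+1}\I\otimes^\heartsuit\cB_0$, which is the image under $\bar y$ of a shift of $H^\circ$. By \cite[7.4.1.28]{HA}, the algebra $\cA_{n+1}$ is the square-zero extension of $\cA_n$ classified by a derivation with values in $\Sigma^{n+2}\pi_{n+1}\cA$. Push this derivation forward along:
\[
\pi_{n+1}\cA\cong\pi_{n+1}\I\otimes^\heartsuit\cA_0\longrightarrow M.
\]
By \eqref{eq: vanishing}, the result extends to a derivation of $\cB_n$ with values in $\Sigma^{n+2}M$. Let $\cB_{n+1}$ be the corresponding square-zero extension. It receives a map from $\cA_{n+1}$ which induces the displayed map on $\pi_{n+1}$. The action map \eqref{eq: action} of $\cB_{n+1}$ in degree $n+1$ is therefore the identity of $M$. This completes the induction.

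Let $\cB=\lim_n\cB_n$, which is an $\cA$-algebra. As before, a lift $yD\to\cB$ is an equivalence, and $\Der_\cA(\cB,M)=0$ for all $M$ as in Lemma \ref{lem: vanishing}. In particular $D$ becomes a coalgebra. By \eqref{eq: pairing} it comes with an algebra map $A\to D^*$, which induces the canonical map $H\to(H^\circ)^*$ on homotopy groups.

It remains to show that this exhibits $D$ as $A^\circ$. By \eqref{eq: pairing}, we must show for each coalgebra $C$ and each algebra map $\cA\to yC$ that the space of $\cA$-algebra maps:
\[
\Map_{\cA}(\cB,yC)\simeq\lim_n\Map_{\cA}(\cB,\tau_{\leq n}yC)
\]
is contractible. The term $n=0$ is contractible by the universal property of $H^\circ$. The algebra $\tau_{\leq n}yC$ is a square-zero extension of $\tau_{\leq n-1}yC$ by a shift of $\pi_nyC$. By (a), the latter is a $\cB_0$-module in the image of $\bar y$. So $\Der_\cA(\cB,\pi_nyC)=0$, and all the transition maps of the tower are equivalences.
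\end{proof}

\subsection{The homotopy groups of cofree coalgebras}
Let $k$ be perfect of characteristic $p$. The homotopy groups of an algebra carry the Dyer--Lashof operations $\beta^\epsilon Q^s$ for $s\in\mathbb{Z}$, with $\epsilon=0$ if $p=2$. They are additive and Frobenius semilinear. For a word $I$ in these operations, let $|I|$ be its degree and $\ell(I)$ its length.

We use the computation of free algebras in \cite[IX.2.1]{BMMS}. For each integer $d$ there is a set $\mathcal{I}_d$ of words, consisting of the empty word and the admissible words of large enough excess, with the following property. For any module $W$, the graded algebra $\pi_*T(W)$ is free on the classes $Q^Iw$, where $w$ runs over a homogeneous basis of $\pi_*W$, and $I\in\mathcal{I}_d$ if $w$ has degree $-d$.

The operations can be transposed to coalgebras, compare \cite[Section 3]{BB}.

\begin{lem}\label{lem: operations}
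Let $C$ be a coalgebra, let $c\in\pi_nC$ and let $I$ be a word. There is a unique element $cQ^I\in\pi_{n+|I|}C$ such that for all $f\in\pi_{-n-|I|}C^*$:
\[
\langle f,cQ^I\rangle^{p^{\ell(I)}}=\langle Q^If,c\rangle.
\]
\end{lem}

\begin{proof}
By induction we may assume $\ell(I)=1$. The function $f\mapsto\langle Q^If,c\rangle^{1/p}$ is linear, so it suffices to show that it vanishes on the annihilator of a finite dimensional subspace of $\pi_*C$. View $f$ as a map $\Sigma^{-d}k\to C^*$. The operation is defined by a fixed class in the homotopy of $((\Sigma^{-d}k)^{\otimes p})_{hC_p}$, and this class comes from the colimit over a finite skeleton $B$ of $BC_p$. So $\langle Q^If,c\rangle$ is computed by applying $f^{\otimes p}$ to the image of $c$ in $\pi_n\lim_BC^{\otimes p}$. Finite limits commute with filtered colimits, so this image comes from $\lim_BP^{\otimes p}$ for some perfect module $P\to C$. If $f$ vanishes on $\pi_*P$, then $\langle Q^If,c\rangle=0$.
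\end{proof}

\begin{defi}
For a vector space $E$, let $E^{(\ell)}$ be the group $E$ on which $\lambda\in k$ acts as $\lambda^{1/p^\ell}$. For a $k$-module $V$, define a graded vector space $\Q(V)$ by:
\[
\Q(V)_n=\prod_{d\in\mathbb{Z}}\ \prod_{\substack{I\in\mathcal{I}_d\\ |I|=d-n}}(\pi_dV)^{(\ell(I))}.
\]
Let $\varepsilon:UT^\vee(V)\to V$ be the counit of the adjunction. We define a natural linear map $q:\pi_*T^\vee(V)\to\Q(V)$ by $q(c)=(\varepsilon(cQ^I))_{d,I}$. If $k$ has characteristic zero, we put $\Q(V)=\pi_*V$ and $q=\varepsilon$.
\end{defi}

\begin{thm}\label{thm: cofree}
Let $k$ be a perfect field and let $V$ be any $k$-module. Then $q$ induces a natural isomorphism of graded coalgebras:
\[
\pi_*T^\vee(V)\cong\Cof(\Q(V)).
\]
\end{thm}

\begin{proof}
By naturality and Remark \ref{rem: retract}, we may assume $V=W^*$, so that $T^\vee(V)\simeq T(W)^\circ$. We have $\pi_*T(W)=S(E)$, where $E$ has the classes $Q^Iw$ as a basis. In characteristic zero only the empty word occurs. By Proposition \ref{prop: good} and Theorem \ref{thm: sweedler}, pairing with $E$ induces an isomorphism $\pi_*T^\vee(V)\cong\Cof(E^*)$. There is a linear isomorphism $\Q(W^*)\cong E^*$ that sends a family $(v_{d,I})$ to the functional $Q^Iw\mapsto\langle w,v_{d,I}\rangle^{p^{\ell(I)}}$. By Lemma \ref{lem: operations}, it identifies $q$ with the pairing with $E$.
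\end{proof}

\begin{ex}
Let $k=\mathbb{F}_2$. In lower indexing, $\mathcal{I}_d$ consists of the words $Q_{i_1}\cdots Q_{i_\ell}$ with $\ell\geq0$ and $0<i_1\leq\dots\leq i_\ell$. So $\Q(V)_n$ has one factor $\pi_dV$ for each $d$ and each such sequence with:
\[
n=2^\ell d-(i_1+2i_2+\dots+2^{\ell-1}i_\ell).
\]
In particular, for $d\geq1$, the cofree coalgebra on $\Sigma^d\mathbb{F}_2$ is not bounded below and its $d$-th homotopy group is uncountable.
\end{ex}

The formula $T^\vee(V)\simeq\colim_iT(V_i^*)^\circ$, for $V$ a filtered colimit of perfect modules $V_i$, is stated in \cite[3.11]{peroux} under a hypothesis of compact generation. It amounts to saying that $T^\vee$ preserves filtered colimits. We can now decide when this holds.

\begin{cor}
Let $k$ be a perfect field. The functor $T^\vee$ preserves filtered colimits if and only if $k$ has characteristic zero.
\end{cor}

\begin{proof}
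The functor $\Cof$ preserves filtered colimits. It is conservative, since $E$ is the space of primitives of $\Cof(E)$ at the origin. So the question is whether $\Q$ preserves filtered colimits. In characteristic zero it does. In characteristic $p$, all powers of $Q^0$ lie in $\mathcal{I}_1$. So for a vector space $E$, the space $\Q(\Sigma E)_1$ is an infinite product of twists of $E$, and this does not commute with filtered colimits.
\end{proof}

\section{The Coalgebra of Chains}

We show here that chains preserve limits, see Theorem \ref{thm: limits}. Let $\Sp_p$ be the $\infty$-category of $p$-complete spectra with the completed tensor product. For a space $Y$, we write $\Fp[Y]$ and $\Sph[Y]$ for its coalgebras of chains in $\Mod_{\Fp}$ and in $\Sp_p$, and $\Fp^Y$ and $\Sph^Y$ for the dual algebras.

The Bousfield--Kan $p$-completion $Y^\wedge=\Tot\Lambda^\bullet Y$ is the totalization of the cosimplicial $\Fp$-resolution of \cite[I.4]{BK}. We call $Y$ \emph{complete} if $Y\to Y^\wedge$ is an equivalence.

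\begin{rem}\label{rem: complete}
The space $Y^\wedge$ is always local with respect to mod $p$ homology. It is complete if and only if $Y\to Y^\wedge$ is a mod $p$ homology equivalence \cite[I.5.2]{BK}. This holds if the components of $Y$ are nilpotent, and those of $Y^\wedge$ are then nilpotent too \cite[VI.5]{BK}. Hence a local space with nilpotent components is complete. In particular, a limit of complete spaces is complete whenever its components are nilpotent.
\end{rem}

\subsection{The Eilenberg--MacLane spaces}
Put $K_n=\Omega^\infty\Sigma^n\Fp$ and $A_n=\Fp^{K_n}$ for $n\in\mathbb{Z}$. By Lemma \ref{lem: reflexive} we have $\Fp[K_n]\simeq A_n^\circ$. We also have:
\begin{equation}\label{eq: EM}
\Fp\otimes_{A_n}\Fp\simeq A_{n-1}.
\end{equation}
This is the Eilenberg--Moore theorem for $n\geq1$, see \cite{dwyer}, and it is immediate for $n\leq0$.

\begin{prop}\label{prop: GEM}
The functor $\Mod_{\Fp}\to\coalg(\Mod_{\Fp})$ that sends $V$ to $\Fp[\Omega^\infty V]$ preserves all small limits.
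\end{prop}

\begin{proof}
We begin with products. By Remark \ref{rem: retract}, it suffices to show for any family of integers $n_\lambda\geq0$ that the map:
\[
\Fp\Big[\prod_\lambda K_{n_\lambda}\Big]\longrightarrow\prod_\lambda A_{n_\lambda}^\circ\simeq A^\circ,\qquad\text{where }A=\bigotimes_\lambda A_{n_\lambda},
\]
is an equivalence. Binary products are preserved, so we may assume that the $n_\lambda$ are all zero or all positive. In the first case, $A$ is the algebra of locally constant functions on the profinite set $\prod_\lambda\Fp$. Its finite dimensional quotients are the algebras of functions on the finite subsets. So the claim follows from Proposition \ref{prop: good}(2) and Theorem \ref{thm: sweedler}.

In the second case, the product of spaces is $K=\prod_{n\geq1}K(V_n,n)$, where $V_n$ is the product of the copies of $\Fp$ with $n_\lambda=n$. By the theorem of Cartan and Serre, $\pi_*A_n=S(W_n)$, where $W_n$ is finite dimensional in each degree and has a basis of Steenrod operations applied to the fundamental class. By Proposition \ref{prop: good}(4) and Theorem \ref{thm: sweedler}, our map is given on homotopy groups by:
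\[
H_*(K;\Fp)\longrightarrow\Cof\Big(\prod_\lambda W_{n_\lambda}^*\Big)=\Cof\Big(\bigoplus_{n\geq1}W_n^*\otimes V_n\Big).
\]
Its components on the cogenerators are the transposed Steenrod operations, followed by the fundamental class $H_n(K;\Fp)\to V_n$. This description makes sense and is natural for any sequence of vector spaces $V_n$. Both sides commute with filtered colimits of such sequences. When $\bigoplus_nV_n$ is finite dimensional, the map is the dual of the Cartan--Serre isomorphism. So it is always an isomorphism.

By \cite[1.4.2.13]{HA}, our functor preserves pullbacks if it preserves loop objects. As it preserves products, it suffices by Remark \ref{rem: retract} to check this on the modules $\Sigma^n\Fp$. There it follows by applying $(-)^\circ$ to \eqref{eq: EM}.
\end{proof}

\subsection{The homology comonad}
Let $\Kinf$ be the $\infty$-category of coalgebras over the comonad $\K=\Fp[\Omega^\infty-]$ on $\Mod_{\Fp}$. The forgetful functor $h:\Kinf\to\Mod_{\Fp}$ is conservative and has a right adjoint $G$. It creates colimits and totalizations of $h$-split cosimplicial objects. Each module $hP$ is connective, being a retract of $\K hP$.

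The comparison functor $c:\mathcal{S}\to\Kinf$ from spaces satisfies $hc\simeq\Fp[-]$ and $c\Omega^\infty\simeq G$. In particular $c(*)\simeq G(0)$ is terminal, and we denote it by $*$. The functor $c$ has the right adjoint $|P|=\Map(*,P)$. We have $|GV|\simeq\Omega^\infty V$, and the counit $c|GV|\to GV$ is an equivalence.

For nonempty $Y$, the terms of $\Lambda^\bullet Y$ have the form $\Omega^\infty V$, and $\Fp[Y]\to\Fp[\Lambda^\bullet Y]$ is split. So there is a natural equivalence:
\begin{equation}\label{eq: completion}
|cY|\simeq\Tot|c\Lambda^\bullet Y|\simeq\Tot\Lambda^\bullet Y=Y^\wedge.
\end{equation}
For empty $Y$, all these spaces are empty.

\begin{prop}\label{prop: theta}
There is a functor $\theta:\Kinf\to\coalg(\Mod_{\Fp})$ with $U\theta\simeq h$ and $\theta c\simeq\Fp[-]$, and it has a left adjoint. The $\infty$-category $\Kinf$ has all small limits, and $\theta$ preserves and reflects them.
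\end{prop}

\begin{proof}
Define $\theta P=\Tot\Fp[\,|(Gh)^{\bullet+1}P|\,]$, with the limit taken in coalgebras. The underlying cosimplicial module is $h(Gh)^{\bullet+1}P$, which is split with limit $hP$. So $U\theta\simeq h$ by Lemma \ref{lem: limits}. The natural map $\Fp[|P|]\to\theta P$ is given on modules by applying $h$ to the counit $c|P|\to P$. Hence the composite $\Fp[Y]\to\Fp[|cY|]\to\theta cY$ is an equivalence. By Lemma \ref{lem: limits} again, $\theta$ preserves totalizations of $h$-split cosimplicial objects.

Fix a coalgebra $C$. We show that $\Psi=\Map(C,\theta-)$ is corepresentable. Consider functors with values in large spaces. Let $G^*$ be restriction along $G$, and let $G_!$ be its left adjoint. Both preserve corepresentable functors:
\[
G^*\Map(P,-)\simeq\Map(hP,-),\qquad G_!\Map(V,-)\simeq\Map(GV,-).
\]
The functor $G^*\Psi=\Map(C,\Fp[\Omega^\infty-])$ is accessible, and it preserves limits by Proposition \ref{prop: GEM}. So it is corepresentable \cite[5.5.2.7]{HTT}. The bar resolution $(G_!G^*)^{\bullet+1}\Psi$ of $\Psi$ therefore has the form $\Map(P^\bullet,-)$, for a cosimplicial object $P^\bullet$ of $\Kinf$. After applying $G^*$, the augmented resolution is split and all its terms are corepresentable. So $P^\bullet$ is $h$-split, and it has a limit $P$ preserved by $h$. Let $\Theta$ be the geometric realization of $\Map(P^\bullet,-)$. The two maps:
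\[
\Psi\longleftarrow\Theta\longrightarrow\Map(P,-)
\]
become equivalences after applying $G^*$. Evaluate them on $(Gh)^{\bullet+1}P'$ and totalize. The two outer functors preserve this $h$-split totalization, so $\Psi(P')\simeq\Map(P,P')$, naturally in $P'$.

Thus $\theta$ has a left adjoint. Since $U\theta\simeq h$, it is conservative and preserves colimits. So it is monadic \cite[4.7.3.5]{HA}, and monadic functors create limits.
\end{proof}

\subsection{The Whitehead theorem}
We now show that the functor $|-|$ is conservative. For integral homology and simply connected objects, Blomquist and Harper \cite{BH} prove that it is an equivalence, but we need arbitrary objects. We use a relative version of the tower of Dror \cite{dror}.

An object $P$ of $\Kinf$ is \emph{connected} if $\pi_0hP\to\pi_0h(*)=\Fp$ is an isomorphism. By Proposition \ref{prop: theta}, the coalgebra $\theta(P\times_BP')$ is the totalization of the cobar construction $\theta P\otimes(\theta B)^{\otimes\bullet}\otimes\theta P'$.

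\begin{lem}\label{lem: hurewicz}
Let $f:X\to P$ be a map of connected objects of $\Kinf$. Suppose that $V=\cofib(hf)$ is $(n+1)$-connective, where $n\geq1$. Then every fiber of $|f|$ is $n$-connective, and its $n$-th homotopy group surjects onto $\pi_{n+1}V$.
\end{lem}

\begin{proof}
The cofiber sequence defining $V$ is adjoint to a map $P\to GV$ together with a factorization of $X\to GV$ through $G(0)=*$. So $f$ lifts to $P'=P\times_{GV}*$. Let $V'=\cofib(hX\to hP')$. We claim that $V'$ is $(n+1)$-connective and that $V'\to V$ is null.

Let $L$ be the reduced part of $\K V$, which is $(n+1)$-connective. The $t$-th layer in the totalization tower of $hP\otimes(\K V)^{\otimes\bullet}$ is $\Sigma^{-t}hP\otimes L^{\otimes t}$, which is $tn$-connective. So Lemma \ref{lem: limits} applies, and the limit of this tower is $hP'$. The same holds with $GV$ in place of $P$ and $*$ in place of $P'$. The fiber $F$ of $hP\to\K V$ is $1$-connective, so $\Sigma^{-t}F\otimes L^{\otimes t}$ is $(n+1)$-connective for $t\geq1$. Comparing the two towers, we see that the first map in:
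\[
g:\cofib(hP'\to hP)\longrightarrow\cofib(\Fp\to\K V)\longrightarrow V
\]
has $(n+2)$-connective fiber. So does the second, which is induced by the counit: it is surjective on homotopy groups, and bijective up to degree $n+1$ by the Hurewicz theorem. In the cofiber sequence:
\[
V'\longrightarrow V\longrightarrow\cofib(hP'\to hP),
\]
the second map is a section of $g$, by the construction of the lift. Hence the first map is null and $\Sigma V'$ is the fiber of $g$. This proves the claim.

In particular $P'$ is connected, and we can iterate. We get a tower $P^{(s)}$ under $X$, with $P^{(0)}=P$, in which the cofibers $V^{(s)}$ of $hX\to hP^{(s)}$ are $(n+1)$-connective and have null transition maps. So $hX\simeq\lim_shP^{(s)}$, and this remains true after tensoring with any module. By Lemma \ref{lem: limits} and Proposition \ref{prop: theta}, we get $X\simeq\lim_sP^{(s)}$, and so $|X|\simeq\lim_s|P^{(s)}|$.

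Fix a point of $|P|$ and let $Z_s$ be the fiber of $|P^{(s)}|$ over it. Then $Z_0$ is a point, and $Z_{s+1}$ is the fiber of a map $Z_s\to\Omega^\infty V^{(s)}$. So each $Z_s$ is $n$-connective, the maps $\pi_nZ_{s+1}\to\pi_nZ_s$ are surjective, and $\pi_nZ_1=\pi_{n+1}V$. The lemma follows from the Milnor sequence for $\lim_sZ_s$.
\end{proof}

\begin{prop}\label{prop: whitehead}
The functor $|-|:\Kinf\to\mathcal{S}$ is conservative.
\end{prop}

\begin{proof}
Suppose first that $P$ is connected, and let $E=\pi_1hP$. Choose a map $hP\to\Sigma E$ that is the identity on $\pi_1$. Its adjoint $P\to G\Sigma E$ is an isomorphism on $\pi_0h$ and $\pi_1h$, so Lemma \ref{lem: hurewicz} applies with $n=1$. Thus $|P|\to K(E,1)$ has nonempty connected fibers. It follows that $|P|$ is nonempty and connected, and that the natural map $H_1(|P|;\Fp)\to\pi_1hP$ is surjective.

Now let $f:X\to P$ be a map of connected objects such that $|f|$ is an equivalence. By the previous paragraph $\pi_1hf$ is surjective, so $V=\cofib(hf)$ is $2$-connective. Since $|P|$ is nonempty and the fibers of $|f|$ are contractible, Lemma \ref{lem: hurewicz} shows inductively that $\pi_{n+1}V=0$ for all $n\geq1$. So $f$ is an equivalence.

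It remains to split an arbitrary object $P$ naturally into connected ones. Let $S$ be the underlying set of $\pi_0hP$. The truncation of $hP$ is adjoint to a map $P\to G(\pi_0hP)\simeq cS$. Let $P_x$ be its fiber over $x\in S$, so that $|P|\simeq\coprod_x|P_x|$. The cosimplicial module $Z^\bullet$ underlying the cobar construction for $P\times_{cS}cS$ is split, with limit $hP$. It is the direct sum of the cosimplicial modules $Z_x^\bullet$ for the pullbacks $P_x$. Each $Z_x^\bullet$ is a retract of a split cosimplicial object, so its limit is preserved by every functor. Lemma \ref{lem: limits} gives $\pi_*hP_x=H^0(\pi_*Z_x^\bullet)$. Summing over $x$ shows that $P\simeq\coprod_xP_x$.

The map $\pi_0hP\to\Fp[S]$ is split injective, and it is the sum of the counits $\pi_0hP_x\to\Fp$. So each of these is an isomorphism or zero. A graded coalgebra with zero counit is zero. So either $P_x$ is connected, and then $|P_x|$ is a component of $|P|$, or $P_x$ is initial, and then $|P_x|$ is empty. Consequently, a map $f$ such that $|f|$ is an equivalence induces a bijection between the connected summands, and it is an equivalence on each of them by the connected case.
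\end{proof}

\subsection{The lift to the sphere}
The following is proved in \cite[Theorem A]{riedel} when $C$ is connective and $Y$ is connected or compact.

\begin{prop}\label{prop: sphere}
For any coalgebra $C$ in $\Sp_p$ and any space $Y$, base change induces an equivalence:
\[
\Map_{\coalg(\Sp_p)}(C,\Sph[Y])\simeq\Map_{\coalg(\Mod_{\Fp})}(\Fp\otimes C,\Fp[Y]).
\]
\end{prop}

\begin{proof}
For an algebra $R$ in $\Sp_p$, let $\cX(R)$ be the space of maps $R\otimes C\to R\otimes\Sph[Y]$ of coalgebras in $R$-modules. By adjunction:
\[
\cX(R)\simeq\Map_{\Lax(\Sp_p)}\big(C^{\otimes-},\,R\otimes\Sph[Y]^{\otimes-}\big).
\]
Let $R^\bullet=\Fp^{\otimes\bullet+1}$. For a connective $p$-complete spectrum $Z$ we have $Z\simeq\Tot(R^\bullet\otimes Z)$ by \cite[6.6]{bou79}, and $R^n\otimes Z\simeq\lim_m(\tau_{\leq m}R^n\otimes Z)$. Hence $\cX(\Sph)\simeq\Tot\lim_m\cX(\tau_{\leq m}R^\bullet)$. The cosimplicial ring $\pi_0R^\bullet$ is constant with value $\Fp$. So it suffices to show that $\cX(R)\to\cX(\Fp)$ is an equivalence when $R$ is a connective and dualizable $\Fp$-algebra with $\pi_0R=\Fp$. We show that its section $\cX(\Fp)\to\cX(R)$ is one.

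We now work over $\Fp$, and write $\bar C$ for the base change of $C$. Since $R$ is dualizable, the symmetric monoidal functor $b=R\otimes-$ to $R$-modules has a left adjoint $b_!=R^*\otimes_R-$. This adjunction passes to coalgebras, by \cite[7.3.2.13]{HA} for the opposite categories. The $R$-linear dual of the multiplication of $R$ is a map of $R$-coalgebras $R\to R\otimes R^*$. It induces a map of coalgebras $b_!b\bar C\to R^*\otimes\bar C$, which is an equivalence on modules. So our section is the case $D=\Fp[Y]$ of the map induced by the projection:
\begin{equation}\label{eq: etale}
\Map(\bar C,D)\longrightarrow\Map(R^*\otimes\bar C,D).
\end{equation}

The coalgebras $D$ for which \eqref{eq: etale} is an equivalence are closed under limits and retracts. By the construction of $\theta$, Proposition \ref{prop: GEM} and Remark \ref{rem: retract}, we may thus assume $D=A_n^\circ$. Then \eqref{eq: etale} is the map $\Map(A_n,\bar C^*)\to\Map(A_n,R\otimes\bar C^*)$. The retraction $R\otimes\bar C^*\to\bar C^*$ is a finite composite of square-zero extensions, so it suffices to know that $L_{A_n/\Fp}=0$. This fact goes back to \cite{mandell}, and can be seen as follows. As $A_n$ is a cogroup object in algebras, its cotangent complex is extended from its fiber at the augmentation. By \eqref{eq: EM}, the $n$-fold suspension of this fiber is the corresponding fiber for $A_0$, which is \'etale.
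\end{proof}

\subsection{The preservation of limits}
We can now combine the previous results.

\begin{thm}\label{thm: limits}
Let $(Y_j)_{j\in J}$ be any small diagram of spaces, and let $Y\to\lim_jY_j$ be any map. The following are equivalent.
\begin{enumerate}
\item The map of spaces $Y^\wedge\to\lim_jY_j^\wedge$ is an equivalence.
\item The map $\Fp[Y]\to\lim_j\Fp[Y_j]$ is an equivalence in $\coalg(\Mod_{\Fp})$.
\item The map $\Sph[Y]\to\lim_j\Sph[Y_j]$ is an equivalence in $\coalg(\Sp_p)$.
\end{enumerate}
In particular, the functors $\Fp[-]$ and $\Sph[-]$ preserve a limit of complete spaces if and only if that limit is complete.
\end{thm}

\begin{proof}
By Proposition \ref{prop: theta}, condition (2) holds if and only if $cY\to\lim_jcY_j$ is an equivalence in $\Kinf$. By Proposition \ref{prop: whitehead} and \eqref{eq: completion}, this is equivalent to (1). By Proposition \ref{prop: sphere}, (2) implies (3).

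Assume (3), and let $P$ be the image of $\Fp$ under the left adjoint of $\theta$. Proposition \ref{prop: sphere} for $C=\Sph$ gives $\Map(P,cY)\simeq\lim_j\Map(P,cY_j)$. There is no map of coalgebras $\Fp\to0$, so $P$ is not initial. By Proposition \ref{prop: whitehead}, the space $|P|$ is nonempty. Hence the terminal object $*$ is a retract of $P$, and the functor $|-|$ is a retract of $\Map(P,-)$. This gives (1).
\end{proof}

\begin{ex}\label{ex: products}
Both functors preserve arbitrary products of simply connected complete spaces, by Remark \ref{rem: complete}. This K\"unneth theorem depends on the coefficients. Let $k$ be an infinite perfect field of characteristic $p$. By Theorem \ref{thm: sweedler}, the product of countably many copies of $k[K_2]$ has second homotopy group $\prod_{\mathbb{N}}k$. The chains on the product of the spaces give only the proper subspace $k\otimes\prod_{\mathbb{N}}\Fp$.
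\end{ex}

\begin{ex}
Let $Y$ be a pointed nilpotent space. For every $n$, the $n$-fold loop object of $\Sph[Y]$ in coalgebras is $\Sph[\Omega^n(Y^\wedge)]$, also when $n$ exceeds the connectivity of $Y$. For instance, the loop object of $\Sph[S^1]$ is the coalgebra of chains on the discrete set $\mathbb{Z}_p$.
\end{ex}

\begin{ex}
Let $\Gamma$ be a finite $p$-group and let $Y$ be a finite $\Gamma$-complex. The generalized Sullivan conjecture, proved in \cite{carlsson} and \cite{lannes}, states that $(Y^\Gamma)^\wedge\simeq(Y^\wedge)^{h\Gamma}$. By Theorem \ref{thm: limits}, it is equivalent to the statement that the homotopy fixed points of $\Sph[Y]$, formed in coalgebras, are $\Sph[Y^\Gamma]$.
\end{ex}

\begin{ex}
Some limits of complete spaces are not preserved. Let $Y=S^1\vee S^1$. The terms of $\Lambda^\bullet Y$ are complete, but its totalization $Y^\wedge$ is not, by \cite{bou92}.
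\end{ex}

\section{The Measuring of Mapping Spaces}

We return to the enrichment of algebras over coalgebras. Let $R$ be $\Fp$ or $\Sph$, and work in $\Mod_{\Fp}$ or $\Sp_p$ accordingly. Let $Y$ be a space such that $Y^\wedge$ is complete. Then $R[Y]\simeq R[Y^\wedge]$ by Remark \ref{rem: complete}. For any space $X$, evaluation induces a map of coalgebras:
\[
e:R[\Map(X,Y^\wedge)]\longrightarrow\underline{\coalg}(R[X],R[Y]).
\]

\begin{thm}\label{thm: mapping}
Let $R$, $X$ and $Y$ be as above.
\begin{enumerate}
\item The map $e$ is an equivalence if and only if $\Map(X,Y^\wedge)$ is complete.
\item This is the case if $Y$ is connected and nilpotent, and either $X$ is finite dimensional or $Y$ has only finitely many nonzero homotopy groups.
\item Suppose that $Y$ is a finite complex, or that $R=\Fp$ and each $H_i(Y;\Fp)$ is finite dimensional. Then the target of $e$ is the universal measuring coalgebra $\{R^Y,R^X\}$. So whenever $\Map(X,Y^\wedge)$ is complete, we have an equivalence of coalgebras:
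\[
\{R^Y,R^X\}\simeq R[\Map(X,Y^\wedge)].
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $M=\Map(X,Y^\wedge)$. For any coalgebra $C$, the coalgebra $C\otimes R[X]$ is the colimit over $X$ of the constant diagram at $C$. So the target of $e$ is the limit $\lim_XR[Y^\wedge]$ of a constant diagram, and $e$ is the comparison map for $M=\lim_XY^\wedge$. Thus (1) is a case of Theorem \ref{thm: limits}.

For (2), it suffices by Remark \ref{rem: complete} to see that the components of $M$ are nilpotent. Each Postnikov stage of $Y^\wedge$ is a finite tower of principal fibrations. The components of the fiber of a map from a nilpotent space are nilpotent \cite[II.2.2]{HMR}, so by induction the components of $\Map(X,\tau_{\leq n}Y^\wedge)$ are nilpotent. Under either hypothesis, this space agrees with $M$ in any given range of degrees once $n$ is large.

For (3), we have $R^X\simeq\lim_XR$ as algebras, and $\{R^Y,-\}$ preserves limits. Hence $\{R^Y,R^X\}\simeq\lim_X(R^Y)^\circ$, and $(R^Y)^\circ\simeq R[Y]$ by Lemma \ref{lem: reflexive}.
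\end{proof}

\begin{rem}
Let $Y$ be connected, nilpotent and of finite type. By \cite[Appendix A]{mandell}, the space of algebra maps $\Fp^Y\to\Fp^X$ is the free loop space of $\Map(X,Y^\wedge)$. So cochains over $\Fp$ are not fully faithful, and this is why the theorems of \cite{mandell} and \cite{BB} need a larger field. Theorem \ref{thm: mapping} shows that the extra loop is absent from the enriched hom. It appears only on passing from the coalgebra $\{\Fp^Y,\Fp^X\}$ to its space of points.
\end{rem}

\end{document}
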